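\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ball}{\mathbb B}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Capacity of rings and quasiisometries of homogeneous manifolds
associated with Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's rigidity and classification theorems for the
negatively curved homogeneous manifolds defined by diagonalizable derivations
of Heisenberg algebras. Outside the complex hyperbolic case, the conformal
capacity of a ring in the ideal boundary is comparable to a power of the ratio
of its radii. This forces quasisymmetric maps to be biLipschitz, and removes
the need to find an invariant foliation and study the map on its leaves.
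\end{abstract}

{\bf Keywords.} quasiisometry, quasisymmetric map, capacity, Heisenberg groups.

{\small {\bf Mathematics Subject Classification.} 22E25, 30L10, 20F65.}

\section{Introduction}\label{intro}

In this paper we give a new proof of the four main theorems of Xie \cite{X},
which describe the quasiisometries between certain solvable extensions of the
Heisenberg groups.

We regard the Heisenberg group $H_n$ as its Lie algebra $\mathcal H_n$ with the
product $x*y=x+y+\frac12[x,y]$. Let $A$ be a diagonalizable derivation of
$\mathcal H_n$ with eigenvalues $0<\alpha_1<\cdots<\alpha_{k+1}$ and eigenspaces
$U_1,\dots,U_{k+1}$. The group $G_A$ is $H_n\times\R$ with the product
$(x,t)(y,t')=(x*e^{tA}y,\,t+t')$. We give it any left invariant Riemannian
metric for which $\partial/\partial t$ is a unit normal to $H_n$; the metric
used in \cite{X} is of this kind. The ideal boundary of $G_A$ is
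$H_n\cup\{\infty\}$, and $H_n$ carries the quasimetric
$$d_A(x,y)=\|(-x)*y\|_A,\qquad \|x\|_A=\sum_{i=1}^{k+1}|x_i|^{1/\alpha_i},$$
where $x_i$ is the component of $x$ in $U_i$ and $|\cdot|$ is a norm. Throughout,
$B$ is a second such derivation, with eigenvalues $0<\beta_1<\cdots<\beta_{l+1}$
and eigenspaces $W_1,\dots,W_{l+1}$.

A quasiisometry $f$ is an \emph{almost similarity}, with ratio $L>0$, if
$d(f(p),f(q))-L\,d(p,q)$ is bounded.

\begin{Th}\label{main1}
Suppose $k\ge2$. Then each quasiisometry $G_A\to G_B$ is an almost similarity,
with ratio $\alpha_1/\beta_1$.
\end{Th}

\begin{Th}\label{main2}
There is a quasiisometry $G_A\to G_B$ exactly when
\begin{equation}\label{same}
k=l,\quad\text{and}\quad \dim U_i=\dim W_i,\quad
\alpha_i/\alpha_1=\beta_i/\beta_1\quad\text{for }1\le i\le k.
\end{equation}
\end{Th}

As in \cite{X}, these are deduced from two statements about the boundary.

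\begin{Th}\label{main3}
Suppose $k\ge2$. Then each quasisymmetric map of $(H_n,d_A)$ onto $(H_n,d_B)$ is
biLipschitz with respect to $d_A$ and $d_B^{\beta_1/\alpha_1}$.
\end{Th}

\begin{Th}\label{main4}
There is a quasisymmetric map of $(H_n,d_A)$ onto $(H_n,d_B)$ exactly when
\eqref{same} holds.
\end{Th}

The main one is Theorem \ref{main3}, and its proof rests on one computation.
Normalize so that $\alpha_1=1$, and put $Q=\operatorname{tr}A$ and $m=\dim U_1$.
The capacity of the ring between concentric balls of radii $r\ll R$ is the
infimum of $\int|\nabla_Au|^Q$ over functions $u$ equal to $1$ on the small ball
and $0$ off the large one, where $\nabla_A$ is the gradient in the directions of
$U_1$. When $k\ge2$, the capacity is comparable to
$$(r/R)^{Q-m}.$$
A quasisymmetric map changes capacity by a bounded factor, so it determines the
ratio of the radii of the image ring up to a bounded factor. This gives the
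biLipschitz property. When $k=1$ the capacity is comparable to
$(\log(R/r))^{1-Q}$ instead \cite{KR}, and Theorem \ref{main3} is false, as noted
in \cite{X}.

The earlier proofs that we know have three stages, on the pattern of
Shanmugalingam and Xie \cite{SX}. The first shows that the map sends left cosets
of $U_1$ to left cosets of $W_1$. For this, \cite{X} uses Tyson's theorem on the
modulus of curve families \cite{T}, and Carrasco Piaggio \cite{C} uses Orlicz
cohomology; the method goes back to Pansu \cite{P}. The second stage shows that
a map preserving these cosets is biLipschitz. It is the longest part of
\cite{X}, and was much shortened by Le Donne and Xie \cite{LX}, who compare
parallel and diverging cosets. The third stage recovers the eigenvalues by
induction through subgroups and quotients; see \cite{X} and Carrasco Piaggio and
Sequeira \cite{CS}. The papers \cite{C,CS,LX} cover many more groups than we do.

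Here the capacity computation replaces the first two stages, and a commutator
identity replaces the induction. We use no curve families, no cohomology, no
almost everywhere differentiability and no distances between cosets. The proofs
of Theorems \ref{main3} and \ref{main4} need only elementary real analysis and
the topological invariance of dimension. For Theorems \ref{main1} and
\ref{main2} we also need the standard facts on hyperbolic spaces stated in
Section \ref{boundary}.

Several ingredients are borrowed. The quasi-invariance of conformal energy is a
classical principle, and the comparison of diameter with volume by which we prove
it is the one behind \cite{P,T}. Related energies and capacities have been used
on such boundaries by Xie \cite{X2} and Pallier \cite{Pal}. Rohde \cite{R}
characterized biLipschitz maps of Euclidean space by a bounded \emph{additive}
change in the moduli of rings. Our observation is that the power law makes the
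usual \emph{multiplicative} bound sufficient; we have not seen it used in this
way. Lemma \ref{chains} is a variant, with finite chains, of the invariant
defined by Hausdorff dimension of connected sets in \cite{CS}. The invariance of
the point $\infty$ (Lemma \ref{infinity}), and the idea of its proof, are due to
Pansu \cite[Corollary 6.9]{P}; see also \cite{C}.

Sections \ref{defs}, \ref{derivation} and \ref{boundary} contain standard
material on the quasimetrics, the derivations and the ideal boundary. In Section
\ref{energy} we bound the change of energy under a quasisymmetric map, and in
Section \ref{ring} we estimate the capacity of a ring. The four theorems are
proved in Section \ref{proofs}.

\section{Some definitions and conventions}\label{defs}

In this section we fix the normalization and notation used from now on.

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.
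Let $\eta$ be a homeomorphism of $[0,\infty)$ with $\eta(1)\ge1$. A bijection $F$
between quasimetric spaces is \emph{$\eta$-quasisymmetric} if
$$\frac{d(F(x),F(y))}{d(F(x),F(z))}\le\eta\left(\frac{d(x,y)}{d(x,z)}\right)$$
whenever $x,y,z$ are distinct. Such a map is a homeomorphism, and its inverse is
quasisymmetric with a function depending only on $\eta$. A map $f$ between metric
spaces is a \emph{quasiisometry} if, for some $C\ge1$, its image is $C$-dense and
$d(p,q)/C-C\le d(f(p),f(q))\le C\,d(p,q)+C$ for all $p,q$.

We have $d_{A/\alpha_1}\asymp d_A^{\alpha_1}$. Also, the isomorphism
$(x,t)\mapsto(x,\alpha_1t)$ from $G_A$ to $G_{A/\alpha_1}$ multiplies distances
by $\alpha_1$, for a suitable metric of the allowed kind on the target. It is
therefore enough to prove the theorems when
$$\alpha_1=\beta_1=1,$$
\emph{and we assume this for the rest of the paper}. A change of the norm
$|\cdot|$ changes $d_A$ by a bounded factor, so we take it to be Euclidean.

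The quasimetric $d_A$ is left invariant, and the automorphism
$\delta_r=e^{(\log r)A}$ multiplies it by $r$. Scaling and compactness give the
quasi-triangle inequality $d_A(x,z)\le C(d_A(x,y)+d_A(y,z))$. Lebesgue measure is
left invariant, so the open balls $\Ball_A(x,r)$ satisfy
\begin{equation}\label{volume}
\vol\Ball_A(x,r)=c_A\,r^{Q_A},\qquad Q_A=\operatorname{tr}A .
\end{equation}
In particular $(H_n,d_A)$ has Hausdorff dimension $Q_A$.

For a smooth function $u$, define $\nabla_Au(x)\in U_1$ by
$$\langle\nabla_Au(x),w\rangle=\frac{d}{dt}\Big|_{t=0}u(x*tw),\qquad w\in U_1 .$$
For continuous $u$ we take these derivatives as distributions. The \emph{energy}
of $u$ on an open set $\Omega$ is
$$E_A(u,\Omega)=\int_\Omega|\nabla_Au|^{Q_A},$$
understood to be infinite if $\nabla_Au\notin L^{Q_A}(\Omega)$. We write $E_A(u)$
when $\Omega=H_n$; this is invariant under left translations.

\section{Normal form of a diagonalizable derivation}\label{derivation}

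In this section we record the linear algebra that we need; compare
\cite[Section 3]{X}.

\begin{Le}\label{structure}
(1) $U_{k+1}$ is the center of $\mathcal H_n$, $\alpha_{k+1}=1+\alpha_k$, and
$Q_A=(n+1)(1+\alpha_k)$.\newline
(2) If $k\ge2$, then $[U_1,U_1]=0$.\newline
(3) If \eqref{same} holds, then $TA=BT$ for some automorphism $T$ of
$\mathcal H_n$.
\end{Le}

\begin{proof}
The center $\R Z=[\mathcal H_n,\mathcal H_n]$ is $A$-invariant, say $AZ=cZ$. On
an $A$-invariant complement $V$ the bracket is a symplectic form, so there are
eigenvectors $X_1,Y_1\in V$ with $[X_1,Y_1]=Z$. Because $A$ is a derivation, their
eigenvalues add up to $c$, and their symplectic orthogonal in $V$ is
$A$-invariant. Repeating, we get a symplectic basis $X_j,Y_j$ of $V$ consisting of
eigenvectors, whose eigenvalues satisfy $a_j+b_j=c$. After reordering, and
replacing some pairs $(X_j,Y_j)$ by $(Y_j,-X_j)$, we have
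$$1=a_1\le\cdots\le a_n\le b_n\le\cdots\le b_1<c .$$
This gives (1). If $[U_1,U_1]\ne0$, then $c=2$ and so $k=1$, which gives (2). For
(3), let $T$ send the basis $X_j,Y_j,Z$ to the corresponding basis for $B$.
\end{proof}

Suppose $k\ge2$, and put $S=U_2\oplus\cdots\oplus U_{k+1}$. The map
\begin{equation}\label{coords}
S\times U_1\to H_n,\qquad (s,v)\mapsto s*v=s+v+\tfrac12[s,v]
\end{equation}
is a volume preserving diffeomorphism, and $(s*v)*w=s*(v+w)$ for $w\in U_1$. So
in the coordinates $(s,v)$, \emph{$\nabla_A$ is the ordinary gradient in $v$}.
In particular, by mollification, a continuous function of zero energy is locally
constant on each left coset of $U_1$.

\section{Quasiisometries and the ideal boundary}\label{boundary}

In this section we recall how $G_A$ is related to $(H_n,d_A)$; compare \cite{SX}.
This is needed only for Theorems \ref{main1} and \ref{main2}.

By \cite{H}, $G_A$ is a proper geodesic Gromov hyperbolic space. The vertical
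lines $\gamma_x(t)=(x,t)$ are geodesics with a common upper endpoint $\infty$,
and their lower endpoints identify $\partial G_A$ with the one point
compactification $H_n\cup\{\infty\}$. We call $t$ the \emph{height} of $(x,t)$;
it is a $1$-Lipschitz function.

Let $o=(0,0)$. The distance from $(x,t)$ to $(y,t)$ equals the distance from $o$
to $(e^{-tA}((-x)*y),0)$, so a bound on it is equivalent to a bound on
$e^{-t}d_A(x,y)$. Hence a point of height $t$ that lies within bounded distance
of both $\gamma_x$ and $\gamma_y$ satisfies
\begin{equation}\label{height}
t\ge\log d_A(x,y)-O(1).
\end{equation}
Moreover, with $h=\max\{t,t',\log d_A(x,y)\}$,
\begin{equation}\label{distance}
d\big((x,t),(y,t')\big)=2h-t-t'+O(1).
\end{equation}
For the upper bound, go up to height $h$, across, and down. For the lower bound,
the triangle with vertices $(x,t)$, $(y,t')$, $\infty$ is thin, so its finite
side has a point close to both $\gamma_x$ and $\gamma_y$. By \eqref{height}, that
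side reaches height $h-O(1)$.

We use the following facts about a quasiisometry $f$ between proper geodesic
hyperbolic spaces; see \cite[Chapter III.H]{BH}, \cite{Pau} and
\cite[Section 5.2]{BS}. It induces a homeomorphism $F$ of the boundaries, and a
coarse inverse of $f$ induces $F^{-1}$. It sends a geodesic with endpoints
$\xi,\zeta$ to within uniformly bounded distance of any geodesic with endpoints
$F(\xi),F(\zeta)$. Finally, $F$ is quasim\"obius: for some homeomorphism $\theta$
of $[0,\infty)$ and all distinct $x,y,z,w$,
\begin{equation}\label{mobius}
\frac{\varrho(Fx,Fy)\,\varrho(Fz,Fw)}{\varrho(Fx,Fz)\,\varrho(Fy,Fw)}
\le\theta\left(\frac{\varrho(x,y)\,\varrho(z,w)}{\varrho(x,z)\,\varrho(y,w)}\right),
\end{equation}
where $\varrho(x,y)=e^{-(x|y)_o}$ and $(x|y)_o$ is the Gromov product.

\begin{Le}\label{local}
Let $F$ be the boundary map of a quasiisometry $G_A\to G_B$. With respect to
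$d_A$ and $d_B$, the map $F$ is quasisymmetric on each compact subset of
$H_n\setminus\{F^{-1}(\infty)\}$. If $F(\infty)=\infty$, it is quasisymmetric on
$H_n$.
\end{Le}

\begin{proof}
By \eqref{distance},
$$\varrho(x,y)\asymp\frac{d_A(x,y)}{\max\{1,\|x\|_A\}\max\{1,\|y\|_A\}}
\qquad(x,y\in H_n).$$
The denominators cancel in a cross ratio. So, after changing $\theta$,
\eqref{mobius} holds on $H_n\setminus\{F^{-1}(\infty)\}$ with $d_A$ and $d_B$ in
place of $\varrho$. For the first claim, fix $w$ outside the compact set. For the
second, let $w\to\infty$. In both cases the ratios involving $w$ are uniformly
bounded above and below.
\end{proof}

\section{Quasisymmetric maps change energy by a bounded factor}\label{energy}

In this section we prove the only regularity property of quasisymmetric maps
that we need.

\begin{Prop}\label{pullback}
Suppose $k\ge2$. Let $F:(\Omega,d_A)\to(\Omega',d_B)$ be an $\eta$-quasisymmetric
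map between nonempty open subsets of $H_n$. Then $l\ge2$, $Q_A=Q_B$, and
$$E_A(\phi\circ F,\Omega)\le C\,E_B(\phi)$$
for every smooth $\phi:H_n\to\R$, where $C$ depends only on $A$, $B$ and $\eta$.
\end{Prop}

\begin{proof}
Let $\phi$ be smooth with $E_B(\phi)<\infty$, and put $u=\phi\circ F$. The
component of $g\in H_n$ in $W_i$ has length at most $\|g\|_B^{\beta_i}$, and
$\beta_i>1$ for $i\ge2$. So Taylor's formula gives, uniformly for $p$ in compact
sets,
\begin{equation}\label{taylor}
|\phi(p*g)-\phi(p)|\le\big(|\nabla_B\phi(p)|+o(1)\big)\|g\|_B
\qquad\text{as }g\to0 .
\end{equation}

Fix a unit vector $w\in U_1$, a compact set $K\subset\Omega$, a compact
neighborhood $K'\subset\Omega$ of $K$, and $\varepsilon>0$. For $x\in K$ and small
$t>0$, put
$$D_x=F(\Ball_A(x,t)),\qquad \rho_x=d_B\big(F(x),F(x*tw)\big).$$
As $t\to0$, both $\rho_x$ and the diameter of $D_x$ tend to $0$, uniformly in
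$x\in K$. Since $d_A(x,x*tw)=t$, quasisymmetry shows that each point of
$\Omega'\setminus D_x$ is at distance at least $\rho_x/\eta(1)$ from $F(x)$. So for
small $t$ the set $D_x$ contains $\Ball_B(F(x),\rho_x/\eta(1))$, and
$\rho_x^{Q_B}\le C\vol D_x$ by \eqref{volume}. By \eqref{taylor} and the
continuity of $\nabla_B\phi$, for small $t$ we also have
$$|u(x*tw)-u(x)|\le\rho_x\inf_{D_x}\big(|\nabla_B\phi|+\varepsilon\big).$$
Therefore
$$|u(x*tw)-u(x)|^{Q_B}\le C\int_{D_x}\big(|\nabla_B\phi|+\varepsilon\big)^{Q_B}.$$
Integrate over $x\in K$. A point $y$ lies in $D_x$ only if
$x\in\Ball_A(F^{-1}(y),t)$, and this ball has volume $c_At^{Q_A}$. By Fubini's
theorem,
$$\int_K|u(x*tw)-u(x)|^{Q_B}\,dx\le
C\,t^{Q_A}\int_{F(K')}\big(|\nabla_B\phi|+\varepsilon\big)^{Q_B}.$$
Letting $t\to0$ and then $\varepsilon\to0$, we obtain
\begin{equation}\label{quotient}
\limsup_{t\to0^+}\;t^{Q_B-Q_A}\int_K
\left|\frac{u(x*tw)-u(x)}{t}\right|^{Q_B}dx\le C\,E_B(\phi),
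\end{equation}
with $C$ independent of $K$. In the coordinates \eqref{coords} these are ordinary
difference quotients, and they converge to $\langle\nabla_Au,w\rangle$ as
distributions.

If $Q_A>Q_B$, then \eqref{quotient} gives $\nabla_Au=0$. Thus $\phi\circ F$ is
locally constant on the cosets of $U_1$ for every smooth $\phi$ with compact
support. This is impossible, since $F$ is injective. Hence $Q_A\le Q_B$. By Lemma
\ref{structure}(1) this means $\beta_l\ge\alpha_k>1$, so $l\ge2$. We can now apply
the same argument to $F^{-1}$, and get $Q_A=Q_B$.

Finally, since $Q_A=Q_B>1$, \eqref{quotient} and weak compactness in $L^{Q_A}(K)$
give $\int_\Omega|\langle\nabla_Au,w\rangle|^{Q_A}\le C\,E_B(\phi)$. Let $w$ run
through an orthonormal basis of $U_1$.
\end{proof}

\section{Capacity of a ring}\label{ring}

In this section we prove the power law described in the Introduction. Call a
continuous function on $(H_n,d_A)$ a \emph{cutoff for $(x,r,R)$} if it equals $1$
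on $\Ball_A(x,r)$ and vanishes outside $\Ball_A(x,R)$.

\begin{Le}\label{capacity}
Suppose $k\ge2$, and put $Q=Q_A$ and $m=\dim U_1$, so that $m<Q$. There is a
constant $C$, depending only on $A$, such that:\newline
(1) every cutoff $u$ for $(x,r,R)$ satisfies $E_A(u)\ge C^{-1}(r/R)^{Q-m}$;\newline
(2) if $R\ge Cr$, some smooth cutoff $u$ for $(x,r,R)$ satisfies
$E_A(u)\le C(r/R)^{Q-m}$.
\end{Le}

\begin{proof}
Translate so that $x=0$, and use the coordinates \eqref{coords}. The trace of $A$
on $S$ is $Q-m$, so the volume in $S$ of $S_r=\{s\in S:\|s\|_A<r\}$ is a constant
times $r^{Q-m}$.

(1) First let $u$ be any smooth function that vanishes for $|v|\ge2R$. Fix $s$,
integrate along the rays from $v=0$, and average over their directions. With
H\"older's inequality this gives Morrey's estimate
$$|u(s,0)|\le C\int_{|v|<2R}\frac{|\nabla_Au(s,v)|}{|v|^{m-1}}\,dv
\le CR^{1-m/Q}\left(\int_{U_1}|\nabla_Au(s,v)|^Q\,dv\right)^{1/Q};$$
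here $|v|^{1-m}$ is locally in $L^{Q/(Q-1)}$ because $Q>m$. Consequently
$$\int_{S_r}|u(s,0)|^Q\,ds\le CR^{Q-m}E_A(u).$$
Now let $u$ be a cutoff of finite energy. It vanishes for $|v|\ge R$, since
$\|s*v\|_A\ge|v|$. Its mollifications in the coordinates $(s,v)$ converge to it
uniformly and have no larger energy, so the last inequality holds for $u$ too.
As $u(s,0)=1$ on $S_r$, this proves (1).

(2) By scaling and compactness there is $\kappa\ge1$ with
$$\kappa^{-1}\|s*v\|_A\le\|s\|_A+|v|\le\kappa\|s*v\|_A .$$
Fix a smooth function $\chi$ on $S$ that is $1$ on $S_\kappa$ and $0$ off
$S_{2\kappa}$. Fix a smooth function $\psi$ on $U_1$ that is $1$ for
$|v|\le1/(4\kappa)$ and $0$ for $|v|\ge1/(2\kappa)$. If $R\ge4\kappa^2r$, then
$$u(s,v)=\chi(\delta_{1/r}s)\,\psi(v/R)$$
is a cutoff for $(0,r,R)$. Since $\nabla_A$ does not act on the first factor,
$|\nabla_Au|\le C/R$. The support of $u$ has volume at most $Cr^{Q-m}R^m$, and (2)
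follows.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

In this section we prove the two boundary theorems, and then pass to $G_A$ and
$G_B$. Recall that $\alpha_1=\beta_1=1$.

\medskip\noindent
{\bf Proof of Theorem \ref{main3}.}
Let $F:(H_n,d_A)\to(H_n,d_B)$ be $\eta$-quasisymmetric, and put $M=\eta(1)$. By
Proposition \ref{pullback}, $l\ge2$ and $Q_A=Q_B=:Q$. Put $m=\dim U_1$ and
$m'=\dim W_1$. The constants $C$, and those implied by $\asymp$, will depend only
on $A$, $B$ and $\eta$.

Fix $x\ne y$, let $z$ be a third point, and write
\begin{align*}
r&=d_A(x,y), & r'&=d_B(F(x),F(y)),\\
R&=d_A(x,z), & R'&=d_B(F(x),F(z)).
\end{align*}
Both $R$ and $R'$ tend to infinity with $z$. So if $z$ is far enough away, Lemma
\ref{capacity}(2) provides a smooth cutoff $\phi$ for $(F(x),Mr',R'/M)$ on
$(H_n,d_B)$ with $E_B(\phi)\le C(r'/R')^{Q-m'}$. By quasisymmetry, $\phi\circ F$ is
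a cutoff for $(x,r,R)$. Lemma \ref{capacity}(1) and Proposition \ref{pullback}
give
$$(r/R)^{Q-m}\le C\,E_A(\phi\circ F)\le C\,E_B(\phi)\le C\,(r'/R')^{Q-m'}.$$
The reverse inequality follows by using $F^{-1}$. Put $\mu=(Q-m)/(Q-m')$. For all
$z$ outside a compact set depending on $x$ and $y$, we conclude that
$$\frac{d_B(F(x),F(y))}{d_A(x,y)^\mu}=\frac{r'}{r^\mu}\asymp\frac{R'}{R^\mu}
\asymp\frac{\|F(z)\|_B}{\|z\|_A^\mu},$$
where the last step is the quasi-triangle inequality. The right side does not
involve $x$ or $y$, and any two pairs of points can be compared using the same
$z$. Hence $d_B(F(x),F(y))\asymp c\,d_A(x,y)^\mu$ for a single $c>0$ and all
$x\ne y$. Such a map divides Hausdorff dimension by $\mu$. Both spaces have
dimension $Q$, so $\mu=1$.
\qed

\medskip
To read off the eigenvalues from the biLipschitz class of $d_A$, define for
$\sigma>1$
$$\ell_{A,\sigma}(x)=\inf\Big\{\sum_{j=1}^N d_A(p_{j-1},p_j)^\sigma:\;
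N\ge1,\ p_0=0,\ p_N=x\Big\}.$$

\begin{Le}\label{chains}
The zero set of $\ell_{A,\sigma}$ is the subspace
$\displaystyle U_{k+1}\oplus\bigoplus_{i\le k,\ \alpha_i<\sigma}U_i$.
\end{Le}

\begin{proof}
Write $\ell=\ell_{A,\sigma}$. Then $\ell(x)$ is the infimum of
$\sum_j\|g_j\|_A^\sigma$ over all factorizations $x=g_1*\cdots*g_N$, so
$\ell(x*y)\le\ell(x)+\ell(y)$.

If $v\in U_i$ and $\alpha_i<\sigma$, then
$\ell(v)\le N\,|v/N|^{\sigma/\alpha_i}\to0$ as $N\to\infty$. In particular $\ell$
vanishes on $U_1$. Since $U_1$ is not central, each central element $z$ can be
written as $[v,w]$ with $v\in U_1$. For every $N$ we have
$$z=(Nv)*(w/N)*(-Nv)*(-w/N),$$
so $\ell(z)\le2\|w/N\|_A^\sigma\to0$. Taking products, we see that $\ell$ vanishes
on the stated subspace.

Conversely, let $i\le k$ and $\alpha_i\ge\sigma$. The projection $x\mapsto x_i$ is
a homomorphism from $H_n$ to $(U_i,+)$, and $t\mapsto t^{\sigma/\alpha_i}$ is
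subadditive. So every factorization of $x$ satisfies
$|x_i|^{\sigma/\alpha_i}\le\sum_j\|g_j\|_A^\sigma$. Thus $\ell(x)=0$ implies
$x_i=0$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main4}.}
If \eqref{same} holds, the automorphism $T$ of Lemma \ref{structure}(3) maps each
$U_i$ onto $W_i$, and so is biLipschitz from $d_A$ to $d_B$.

Conversely, let $F$ be quasisymmetric. If $k=l=1$, then $\dim U_1=\dim W_1=2n$ and
\eqref{same} holds. Otherwise we may assume by symmetry that $k\ge2$, and after a
left translation that $F(0)=0$. By Theorem \ref{main3}, $F$ is biLipschitz. It
therefore maps the zero set of $\ell_{A,\sigma}$ homeomorphically onto that of
$\ell_{B,\sigma}$. Comparing dimensions in Lemma \ref{chains} gives
$$\sum_{i\le k,\ \alpha_i<\sigma}\dim U_i=\sum_{j\le l,\ \beta_j<\sigma}\dim W_j
\qquad\text{for all }\sigma>1,$$
which is \eqref{same}.
\qed

\begin{Le}\label{infinity}
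If $k\ge2$, the boundary map $F$ of any quasiisometry $G_A\to G_B$ satisfies
$F(\infty)=\infty$.
\end{Le}

\begin{proof}
Otherwise $p=F^{-1}(\infty)$ and $q=F(\infty)$ both lie in $H_n$. By Lemma
\ref{local}, Proposition \ref{pullback} applies on each relatively compact open
subset of $H_n\setminus\{p\}$. In particular $l\ge2$. Let $\phi(y)$ be a nonzero
linear function of the $W_l$-component of $y$. Then $\nabla_B\phi=0$, so
$\phi\circ F$ has zero energy on $H_n\setminus\{p\}$. Hence it is constant on each
left coset of $U_1$ that misses $p$. Going to infinity in the coset shows that
the constant is $\phi(q)$. These cosets have dense union, so $\phi$ is constant
on $F(H_n\setminus\{p\})=H_n\setminus\{q\}$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main2}.}
If \eqref{same} holds, take $T$ from Lemma \ref{structure}(3). Then
$(x,t)\mapsto(Tx,t)$ is a Lie group isomorphism $G_A\to G_B$, and hence is
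biLipschitz. For the converse we may assume $k\ge2$, as before. By Lemmas
\ref{infinity} and \ref{local}, a quasiisometry induces a quasisymmetric map of
$(H_n,d_A)$ onto $(H_n,d_B)$, and Theorem \ref{main4} applies.
\qed

\medskip\noindent
{\bf Proof of Theorem \ref{main1}.}
Let $f:G_A\to G_B$ be a quasiisometry. By Lemmas \ref{infinity} and \ref{local}
and Theorem \ref{main3}, its boundary map $F$ fixes $\infty$ and is biLipschitz
on $H_n$.

Given $(x,t)\in G_A$, choose $y$ with $d_A(x,y)=e^t$. The point $(x,t)$ is within
bounded distance of $\gamma_x$ and $\gamma_y$, so $f(x,t)$ is within bounded
distance of $\gamma_{F(x)}$ and $\gamma_{F(y)}$. By \eqref{height}, its height is
at least
$$\log d_B(F(x),F(y))-O(1)=t-O(1).$$
Thus $f$ lowers heights by at most a bounded amount. The same is true of a coarse
inverse of $f$, so $f(x,t)$ has height $t+O(1)$. Being close to $\gamma_{F(x)}$,
it is within bounded distance of $(F(x),t)$. Since $F$ is biLipschitz,
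\eqref{distance} now gives $d(f(p),f(q))=d(p,q)+O(1)$ for all $p,q\in G_A$.
Undoing the normalization of Section \ref{defs} turns the ratio $1$ into
$\alpha_1/\beta_1$.
\qed

\begin{thebibliography}{Pau}

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[BS]{BS} S. Buyalo and V. Schroeder, \emph{Elements of asymptotic
geometry}, European Mathematical Society, 2007.

\bibitem[C]{C} M. Carrasco Piaggio, \emph{Orlicz spaces and the large scale
geometry of Heintze groups}, arXiv:1411.6381.

\bibitem[CS]{CS} M. Carrasco Piaggio and E. Sequeira, \emph{On quasi-isometry
invariants associated to the derivation of a Heintze group}, arXiv:1605.01743.

\bibitem[H]{H} E. Heintze, \emph{On homogeneous manifolds of negative curvature},
Math. Ann. 211 (1974), 23--34.

\bibitem[KR]{KR} A. Kor\'anyi and H. M. Reimann, \emph{Horizontal normal vectors
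and conformal capacity of spherical rings in the Heisenberg group}, Bull. Sci.
Math. (2) 111 (1987), 3--21.

\bibitem[LX]{LX} E. Le Donne and X. Xie, \emph{Rigidity of fiber-preserving
quasisymmetric maps}, Rev. Mat. Iberoam. 32 (2016), 1407--1422.

\bibitem[Pal]{Pal} G. Pallier, \emph{Sublinear quasiconformality and the
large-scale geometry of Heintze groups}, arXiv:1905.08981.

\bibitem[P]{P} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des
vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14
(1989), 177--212.

\bibitem[Pau]{Pau} F. Paulin, \emph{Un groupe hyperbolique est d\'etermin\'e par
son bord}, J. London Math. Soc. (2) 54 (1996), 50--74.

\bibitem[R]{R} S. Rohde, \emph{Bilipschitz maps and the modulus of rings}, Ann.
Acad. Sci. Fenn. Math. 22 (1997), 465--474.

\bibitem[SX]{SX} N. Shanmugalingam and X. Xie, \emph{A rigidity property of some
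negatively curved solvable Lie groups}, Comment. Math. Helv. 87 (2012), 805--823.

\bibitem[T]{T} J. Tyson, \emph{Quasiconformality and quasisymmetry in metric
measure spaces}, Ann. Acad. Sci. Fenn. Math. 23 (1998), 525--548.

\bibitem[X]{X} X. Xie, \emph{Quasiisometries of negatively curved homogeneous
manifolds associated with Heisenberg groups}, arXiv:1308.3026.

\bibitem[X2]{X2} X. Xie, \emph{Quasisymmetric maps on the boundary of a
negatively curved solvable Lie group}, arXiv:1001.0148.

\end{thebibliography}

\end{document}
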